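\documentclass[fontsize=10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,mdframed,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\SB}{\mathit{SB}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Arithmetic of rectangulations:\\ Parity and automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rectangulation is a tiling of a square by rectangles. Let $t_n$ be the number of combinatorial types of rectangulations with $n$ rectangles, where four rectangles may meet at a point. Conant and Michaels conjectured in 2012 that $t_n$ is odd exactly when $n\equiv 1$ or $4 \pmod 8$. We first prove this conjecture. Inserting the rectangles along a staircase turns a rectangulation into a quadrant walk. We show that fourfold points amount to a weight on one kind of step, and we solve the walk by reflection for two values of that weight. This also gives, for every $n$, the homotopy type of the space of rectangulations with at most $n$ rectangles. Then we prove, for $p=2$ and $p=3$, that $t_n$ modulo any power of $p$ is a $p$-automatic sequence. For $p=2$ the same holds for generic rectangulations, whose generating function is not D-finite. Finally, we show that periodicity fails modulo $3$ and modulo~$4$.
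\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rectangulation} is a tiling of a square by finitely many axis-parallel rectangles. The subject goes back at least to the squared rectangles of Brooks, Smith, Stone, and Tutte~\cite{BSST}, and rectangulations are a standard model for floorplans in circuit design~\cite{YCCG}. We count them by combinatorial type: lengths are forgotten, while the plane map and the direction of each edge are kept.

Most work concerns \emph{generic} rectangulations, which have no \emph{cross}, that is, no point common to four rectangles. Inoue, Takahashi, and Fujimaki~\cite{ITF} counted them in polynomial time, and Reading~\cite{R12} put them in bijection with a class of permutations. Fusy, Narmanli, and Schaeffer~\cite{FNS} determined their growth rate, also in the presence of weighted crosses, and proved that the generating function of generic rectangulations is not D-finite. Asinowski, Cardinal, Felsner, and Fusy~\cite{ACFF} connected these approaches through one construction. Rectangles are inserted one at a time along a staircase, the possible insertion orders are the linear extensions of a planar lattice, and the leftmost order is a quadrant walk defined by local rules.

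Conant and Michaels~\cite{CM} gave a recursion for the number $t_n$ of all rectangulations with $n$ rectangles, crosses allowed. The sequence begins
\[
1,\ 2,\ 6,\ 25,\ 128,\ 758,\ 5014,\ 36194,\ 280433,\ \dots
\]
They noticed that its parity has period $8$ in the range of their tables, the odd terms being those with $n\equiv1,4\pmod 8$. They conjectured that this holds for all $n$, and suggested that some hidden structure is responsible. To our knowledge, the conjecture has remained open. They also proved that the space of rectangulations with at most $n$ rectangles has the homotopy type of a wedge of spheres, and found the number of spheres for $n\le 28$.

This paper has three aims:
\begin{quote}
\begin{enumerate}
\item To prove the conjecture of Conant and Michaels.
\item To identify the structure behind it.
\item To find out what survives of it for larger moduli.
\end{enumerate}
\end{quote}

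\paragraph{Our results.}
The first part of the paper proves the conjecture (Theorem~\ref{thm:parity}). It rests on two ideas from~\cite{ACFF}: the leftmost insertion order, and the contraction of a Z-shaped edge into a cross. Combining them, we show that $t_n$ counts leftmost walks in which one kind of step has weight $\omega=2$. For $\omega=0$ the walk has a symmetry group of order $10$, and for $\omega=-1$ one of order $6$. Modulo $2$ we may take $\omega=0$. This gives a constant term formula whose parity can be computed by hand. The same specialization yields the number of spheres for all $n$ (Proposition~\ref{prop:spheres}).

The second part treats other moduli. Expanding around the two special weights, we prove that $t_n\bmod p^k$ is computed by a finite automaton from the base-$p$ digits of $n$, for $p\in\{2,3\}$ and all $k$ (Theorem~\ref{thm:auto}). Here ``automatic'' cannot be improved to ``periodic'', except for the modulus $2$ (Theorem~\ref{thm:nonperiodic}). We prove nothing about $t_n$ modulo primes $p\ge5$.

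Several tools are borrowed. Alternating sums over the group of a walk are the orbit sums of Bousquet-M\'elou and Mishna~\cite{BMM}. The numbers obtained for $\omega=0$ are the semi-Baxter numbers. Bouvel, Guerrini, Rechnitzer, and Rinaldi~\cite{BGRR} computed them by a kernel method in which a group of order $10$ already appears, and related them to the Ap\'ery numbers. We need a different formula, which is free of divisions and holds for every starting point of the walk. Our treatment of constant terms modulo prime powers follows Rowland and Zeilberger~\cite{RZ}.

\medskip

Section~\ref{sec:basics} contains the definitions and the known facts that we use. In Section~\ref{sec:walks} we set up the weighted walk and solve it for the two special weights. Section~\ref{sec:parity} proves the conjecture, and Section~\ref{sec:moduli} deals with larger moduli. The table below collects the results on $t_n$, with $\SB_n$ and $B_n$ denoting the semi-Baxter and Baxter numbers.

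\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $p=2$ & $p=3$\\
\hline
Modulo $p$ & $t_n\equiv \SB_n$ & $t_n\equiv B_n$\\
 & \textbf{periodic with period 8} & not eventually periodic\\
 & $\longrightarrow$ Section~\ref{sec:parity} & $\longrightarrow$ Section~\ref{sec:nonperiodic}\\
\hline
Modulo $p^k$, $k\ge2$ & \textbf{2-automatic} & \textbf{3-automatic}\\
 & not eventually periodic & not eventually periodic\\
 & $\longrightarrow$ Section~\ref{sec:moduli} & $\longrightarrow$ Section~\ref{sec:moduli}\\
\hline
\end{tabular}
\end{center}

\section{Definitions and basics}\label{sec:basics}

\subsection{Rectangulations, crosses, and Z-edges}

The \emph{size} of a rectangulation is its number of rectangles. Its \emph{vertices} are the corners of the rectangles, and they divide the sides of the rectangles into \emph{edges}. A \emph{segment} is a maximal straight union of edges that does not lie in the boundary of the square. In particular, two segments pass through each cross.

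Two rectangulations are \emph{equivalent} if one is mapped to the other by a homeomorphism of the square that fixes the four corners, and that sends horizontal edges to horizontal edges and vertical edges to vertical edges. For generic rectangulations this is the strong equivalence of~\cite{ACFF}. \textbf{Rectangulations are always counted up to equivalence.} For $n\ge1$ we put
\[
t_n(v)=\sum_{\mathcal R\text{ of size }n}v^{\#\text{crosses of }\mathcal R}.
\]
Thus $t_n=t_n(1)$, and $t_n(0)$ counts generic rectangulations.

Each vertex in the interior of a vertical segment has one of the shapes $\dashv$, $\vdash$, $+$. Reading these shapes from top to bottom gives the \emph{word} of the segment. A \emph{Z-edge} is an edge that corresponds to a factor $\dashv\,\vdash$ of such a word: its upper end has shape $\dashv$ and its lower end has shape $\vdash$. Let
\[
z_n(\omega)=\sum_{\mathcal R\text{ generic, of size }n}\omega^{\#\text{Z-edges of }\mathcal R}.
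\]
The next lemma is the contraction argument of~\cite[Section~5.3]{ACFF}, applied to one kind of edge instead of two.

\begin{lemma}\label{lem:contract}
We have $t_n(v)=z_n(1+v)$. In particular, $t_n=z_n(2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a vertical segment whose projection on the vertical axis is the interval $I$, and let $\psi$ be an increasing homeomorphism of $I$. Apply $\psi$ to the heights of all points that lie to the right of $\sigma$ and have height in $I$. The result is a rectangulation whose map differs from the original one only along $\sigma$. By the choice of $\psi$, the horizontal edges on the right of $\sigma$ can be interleaved with those on its left in any way, coincidences included.

Hence we may replace any letter $+$ by a factor $\dashv\,\vdash$, and conversely. These two operations on maps are inverse to each other and preserve the size. Two factors $\dashv\,\vdash$ never overlap. So expanding all crosses is a bijection from rectangulations with $c$ crosses to generic rectangulations with $c$ marked Z-edges.
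\end{proof}

\subsection{Baxter and semi-Baxter numbers}\label{sec:baxter}

The \emph{semi-Baxter numbers} $\SB_n=1,2,6,23,104,530,\dots$ count the permutations that avoid the vincular pattern $2\underline{41}3$~\cite{BGRR}. By~\cite[Section~4.4]{ACFF}, they also count generic rectangulations without Z-edges. Thus
\[
t_n(-1)=z_n(0)=\SB_n .
\]
The proof of the conjecture uses this only as a name for $z_n(0)$.

The \emph{Baxter numbers} $B_n=1,2,6,22,92,422,\dots$ count the generic rectangulations in which, along every segment, all junctions on one prescribed side precede all junctions on the other side. (These represent the weak equivalence classes; see~\cite{YCCG} and~\cite[Sections~2.3 and~3.4]{ACFF}.) In~\cite[Section~5.3]{ACFF}, vertical and horizontal edges are contracted together, which writes $t_n(v)$ as a polynomial in $v+2$ whose constant term counts these rectangulations. Thus
\begin{equation}\label{eq:baxter}
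t_n(-2)=B_n .
\end{equation}
Moreover, $B_{n+1}$ is the number of walks of length $n$ in $\NN^2$ from the origin to itself, with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ and two kinds of steps $(0,0)$~\cite[Section~4.6]{ACFF}. These facts on $B_n$ are needed only in Section~\ref{sec:nonperiodic}.

\subsection{Automatic sequences and binomial sums}

Let $p$ be a prime. A function from $\NN^d$ to a finite set is \emph{$p$-automatic} if a finite automaton computes it from the base-$p$ expansions of its arguments. The expansions are read in parallel, least significant digit first, and may be padded with zeros.

We set $\binom ab=a(a-1)\cdots(a-b+1)/b!$ for $a\in\ZZ$ and $b\ge0$, and $\binom ab=0$ for $b<0$. An \emph{affine form} always has integer coefficients. The \emph{binomial sums} are the functions $\NN^d\to\ZZ$ obtained from the functions $\binom{\lambda}{\lambda'}$ and $(-1)^\lambda$, with $\lambda,\lambda'$ affine forms, by sums, products, and summations
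\[
f(\mathbf n,\ell)\ \longmapsto\ \sum_{0\le \ell\le\lambda(\mathbf n)}f(\mathbf n,\ell).
\]
Note that $\binom0\lambda$ is the indicator function of $\lambda=0$. The following lemma is standard; compare~\cite{BLS,RY}.

\begin{lemma}\label{lem:binomial}
The reduction modulo $p^k$ of a binomial sum is $p$-automatic.
\end{lemma}

\begin{proof}
By Denef and Lipshitz~\cite{DL}, the coefficient array of an algebraic power series over $\ZZ$, in any number of variables, is $p$-automatic modulo $p^k$. Applied to $1/(1-X-XY)$, this covers $\binom ab$ on $\NN^2$. Automatic functions are stable under affine substitutions and under case distinctions by linear inequalities or parity~\cite{BHMV}. Together with $\binom{-a}b=(-1)^b\binom{a+b-1}b$, this covers all the generators. Sums and products are computed by product automata.

For a summation, first multiply $f$ by the indicator function of $\ell\le\lambda(\mathbf n)$, and take an automaton for the result. There is a constant $c$ such that each contributing $\ell$ has at most $c$ more digits than the longest entry of $\mathbf n$. A new automaton reads $\mathbf n$ alone. For each state of the old automaton, it stores the number modulo $p^k$ of digit strings for $\ell$ that lead to this state. This is a finite amount of information. It determines the sum: read $c$ further zeros, and add up the outputs of the old states with the stored multiplicities.
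\end{proof}

\section{Quadrant walks}\label{sec:walks}

In this section we express $z_n(\omega)$ through a linear operator on polynomials. We then compute the powers of this operator for $\omega=0$ and $\omega=-1$.

\subsection{Leftmost histories}

We recall the insertion procedure of~\cite[Section~4.2]{ACFF}. At each moment, the uncovered part of the square is bounded from the left and from below by a decreasing \emph{staircase}. Its corners are alternately \emph{peaks} and \emph{valleys}, and its two ends count as peaks. Initially, the staircase consists of the left and bottom sides of the square, and it has one valley.

\begin{mdframed}
\textbf{Insertion of a rectangle.}

\noindent Input: a valley $c$ and two bits $\alpha,\beta$.

\noindent Let $a$ and $b$ be the peaks to the left and to the right of $c$ along the staircase. Add the rectangle with the following corners.
\begin{enumerate}
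\item The bottom-left corner is $c$.
\item The top-left corner is $a$ if $\alpha=0$. If $\alpha=1$, it is an interior point of the edge just below $a$.
\item The bottom-right corner is $b$ if $\beta=0$. If $\beta=1$, it is an interior point of the edge just left of $b$.
\end{enumerate}
\end{mdframed}

An insertion replaces one valley by $\alpha+\beta$ valleys. We record it as $(i,j,\alpha,\beta)$, where $i$ and $j$ are the numbers of valleys to the left and to the right of $c$. A \emph{history} of length $n$ is a sequence of $n$ elements of $\NN^2\times\{0,1\}^2$ such that the first has $i=j=0$, the last is $(0,0,0,0)$, and every transition $(i,j,\alpha,\beta)\to(i',j',\alpha',\beta')$ satisfies
\[
i'+j'+1=i+j+\alpha+\beta .
\]
Such a transition is
\begin{itemize}
\item \emph{regular} if $i'\ge i+\alpha-1$;
\item \emph{exceptional} if $\alpha=1$, $\beta'=0$, and $i'=i-1$.
\end{itemize}
A history is \emph{leftmost} if each of its transitions is regular or exceptional. In~\cite{ACFF}, the pairs $(\alpha,\beta)=(1,1)$, $(1,0)$, $(0,1)$, $(0,0)$ are the colors black, red, green, and white.

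\begin{proposition}[{\cite{ITF}, \cite[Section~4.6]{ACFF}}]\label{prop:histories}
Performing the insertions is a bijection from leftmost histories of length $n$ to generic rectangulations of size $n$.
\end{proposition}

The link between exceptional transitions and Z-shaped configurations is observed in~\cite[Section~4.6]{ACFF}. Since we need an exact count, we give a proof.

\begin{lemma}\label{lem:Z}
The number of exceptional transitions of a leftmost history equals the number of Z-edges of its rectangulation.
\end{lemma}

\begin{proof}
Consider an exceptional transition, and let $r$ and $r'$ be the two rectangles inserted. Since $\alpha=1$, the top-left corner $e$ of $r$ is joined by an edge to the peak $a$ above it. Since $i'=i-1$ and $\beta'=0$, the bottom-right corner of $r'$ is $a$. So $a$ has shape $\dashv$ and $e$ has shape $\vdash$. Insertions subdivide only edges that end at a peak, and $a$ is no longer a peak. Hence $ae$ is a Z-edge of the final rectangulation. It determines $r$, so different transitions give different Z-edges.

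Conversely, take a Z-edge with lower end $e$. Let $r$ be the rectangle with top-left corner $e$, and let $(i,j,\alpha,\beta)$ be its insertion. There is no horizontal edge to the left of $e$, so $\alpha=1$. Let $a$ be the peak above $e$ just after this insertion. The area to the left of $ae$ is already covered, so no vertex of shape $\dashv$ can appear later between $a$ and $e$. Thus the Z-edge is $ae$.

At this moment $e$ is a valley with $i$ valleys to its left. Suppose that the next transition is regular, so that $i'\ge i$. Along a leftmost history, the first coordinate decreases by at most $1$ per step and ends at $0$. So the first later insertion with first coordinate at most $i$ has first coordinate exactly $i$. The insertions before it take place to the right of $e$. It is therefore made in the valley $e$, while $a$ is still a peak. It either subdivides $ae$ or attaches a horizontal edge to the right of $a$. Both are impossible for a Z-edge, so the transition is exceptional.
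\end{proof}

\subsection{The transfer operator}

Define linear operators on $\ZZ[x,y]$ by
\[
\Lambda G=\frac{G(x,y)-G(x,x)}{y-x}+\frac{G(x,y)-G(0,y)}{x},
\qquad
\sZ E=y\,\frac{E(x,y)-E(0,y)}{x},
\]
and put
\[
\sT_\omega E=(1+y)\,\Lambda\big((1+x)E\big)+\omega\,\sZ E .
\]
Note that $\sT_\omega1=1+y$, and that $\sT_\omega$ and $\sZ$ raise the total degree by at most $1$.

\begin{proposition}\label{prop:transfer}
For $n\ge1$ we have $z_n(\omega)=[x^0y^0]\,\sT_\omega^{\,n}\,1$.
\end{proposition}

\begin{proof}
Consider an initial part of a leftmost history in which the bit $\alpha$ of the last insertion has not yet been chosen. Give it the weight $x^iy^{j+\beta}$ of this last insertion, times $\omega$ for each exceptional transition. The parts of length $1$ have total weight $1+y=\sT_\omega1$.

The choice of $\alpha$ multiplies the weight by $1+x$, and gives a monomial $x^Xy^Y$ with $X=i+\alpha$ and $Y=j+\beta$. A regular transition then chooses $i',j'\ge0$ with $i'+j'=X+Y-1$ and $i'\ge X-1$. The sum of the monomials $x^{i'}y^{j'}$ is $\Lambda(x^Xy^Y)$. The choice of $\beta'$ contributes the factor $1+y$. An exceptional transition requires $i\ge1$, and turns $x^iy^Y$ into $\omega\,x^{i-1}y^{Y+1}$. Hence the parts of length $n$ have total weight $\sT_\omega^n1$.

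Complete histories correspond to the parts with $i=j=\beta=0$. Now apply Proposition~\ref{prop:histories} and Lemma~\ref{lem:Z}.
\end{proof}

For example, this gives $z_4(\omega)=23+\omega$ and $z_5(\omega)=104+12\omega$, so $t_4=25$ and $t_5=128$.

From now on we write $s=1/x$. Collecting terms in the definition of $\sT_\omega$ gives
\begin{equation}\label{eq:kernel}
\sT_\omega E=S_\omega E-\frac{(1+x)(1+y)}{y-x}\,E(x,x)-\frac{1+y+\omega y}{x}\,E(0,y),
\end{equation}
where
\[
S_\omega=sy\left(\frac{(1+s)(1+y)}{sy-1}+\omega\right).
\]

\subsection{Two finite groups}

For two values of $\omega$, the function $S_\omega$ is invariant under a finite group $W$ of automorphisms of the field $\QQ(s,y)$.

\smallskip\noindent\textbf{The weight $\omega=0$.} Put
\[
x_1=s,\qquad x_2=sy-1,\qquad x_3=y,\qquad x_4=\frac{1+y}{sy-1},\qquad x_5=\frac{1+s}{sy-1}.
\]
With indices modulo $5$, these functions satisfy the pentagon recurrence
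\begin{equation}\label{eq:pentagon}
x_{k-1}x_{k+1}=1+x_k ,
\end{equation}
the exchange relation of the cluster algebra of type $A_2$~\cite{FZ}. Any two consecutive $x_k$ generate the field. So the dihedral group $W$ of order $10$ acts on the field by permuting the $x_k$, and it fixes $S_0=x_1x_2x_3x_4x_5$. We call its reflections \emph{odd}.

\smallskip\noindent\textbf{The weight $\omega=-1$.} Put $w=(2+s+y)/(sy-1)$. Then
\[
S_{-1}=syw=2+s+y+w .
\]
The relation between $s,y,w$ is symmetric. So the symmetric group $W$ of order $6$ acts on the field by permuting them, and it fixes $S_{-1}$. We call its transpositions \emph{odd}.

\smallskip
In both cases, let $\Alt f=\sum_{g\in W}\sgn(g)\,g(f)$. If an odd element fixes $f$, then $\Alt f=0$. In both cases, some odd element fixes $s$, and some odd element fixes $y$.

We expand rational functions in $\QQ((s))((1/y))$: first in powers of $1/y$, and then each coefficient in powers of $s$. The \emph{degree} of a function is the highest exponent of $y$ in its expansion. We write $\Pi f$ for the sum of the terms $x^iy^j$ of $f$ with $i,j\ge0$. This is a polynomial.

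\begin{proposition}\label{prop:reflection}
Let $\omega\in\{0,-1\}$ and $h=y-\omega$. For every polynomial $E$ and every $n\ge0$,
\[
\sT_\omega^{\,n}E=\Pi\left(\frac{S_\omega^{\,n}\,\Alt(xhE)}{xh}\right).
\]
\end{proposition}

\begin{proof}
Multiply~\eqref{eq:kernel} by $xh$. The last term becomes a function of $y$ alone. The coefficient of $-E(x,x)$ becomes
\[
\frac{xh(1+x)(1+y)}{y-x}=
\begin{cases}
x^2S_0 & \text{if }\omega=0,\\
(1+x)(xS_{-1}-1) & \text{if }\omega=-1.
\end{cases}
\]
So each of the two boundary terms is fixed by an odd element. Hence $\Alt(xh\,\sT_\omega E)=S_\omega\Alt(xhE)$, and it suffices to treat the case $n=0$.

Let $E=x^iy^j$, and let $g\in W$ be different from the identity. Put
\[
f=g(xhE)=g(s)^{-i-1}\,g(y)^j\,\big(g(y)-\omega\big).
\]
We must show that $\Pi(sf/h)=0$. This holds in each of the following situations:
\begin{enumerate}
\item[(a)] $f$ has degree at most $0$, since then $sf/h$ has negative degree;
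\item[(b)] $f\in\ZZ[[s]]((1/y))$, since then $sf/h$ has only positive powers of $s$.
\end{enumerate}

Let $\omega=0$. The degrees of $x_1,\dots,x_5$ are $0,1,1,0,-1$, and $(g(s),g(y))$ has the form $(x_k,x_{k\pm2})$. If $g(y)\in\{x_1,x_4,x_5\}$, then $g(s)\ne x_5$, and (a) holds. If $g(y)\in\{x_2,x_3\}$, then $g(s)\in\{x_4,x_5\}$, because $g$ is not the identity. Then (b) holds, since $1/x_4=(sy-1)/(1+y)$ and $1/x_5=(sy-1)/(1+s)$.

Let $\omega=-1$. The degrees of $s,y,w$ are $0,1,0$. If $g(y)\ne y$, then (a) holds. Otherwise $g(s)=w$, and (b) holds, since $1/w=(sy-1)/(2+s+y)$.
\end{proof}

\section{Parity}\label{sec:parity}

We can now prove the conjecture of Conant and Michaels.

\begin{theorem}\label{thm:parity}
The number $t_n$ of rectangulations of size $n$ is odd if and only if $n\equiv1$ or $n\equiv4\pmod 8$.
\end{theorem}

By Lemma~\ref{lem:contract} we have $t_n=z_n(2)\equiv z_n(0)\pmod2$. The proof then consists of three lemmas. Lemma~\ref{lem:ct} writes $z_n(0)$ as a coefficient of a Laurent polynomial, Lemma~\ref{lem:sum} reduces this coefficient modulo $2$ to a single sum, and Lemma~\ref{lem:lucas} evaluates the sum. Throughout the section, $\omega=0$ and $S=S_0$.

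\subsection{A constant term formula}

Put $m=x_2$. In terms of $s=x_1$ and $m$, we have
\[
x_3=\frac{1+m}{s},\qquad x_4=\frac{1+s+m}{sm},\qquad x_5=\frac{1+s}{m},\qquad
S=\frac{(1+s)(1+m)(1+s+m)}{sm}.
\]
So every element of the ring $\mathcal A=\ZZ[x_1,\dots,x_5]$ is a Laurent polynomial in $s$ and $m$. Let
\[
\Delta_{a,b}=\Alt(x_1^ax_2^b)=\sum_{k=1}^5\big(x_k^ax_{k+1}^b-x_k^bx_{k+1}^a\big),
\qquad \Delta=\Delta_{2,1}.
\]

\begin{lemma}\label{lem:ct}
For $n\ge1$ we have $z_n(0)=[s^2m]\,S^{n-1}\Delta$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:reflection} to $E=\sT_01=1+y$, for which $xhE=x_3(1+x_3)/x_1$. The reflection that fixes $x_1$ exchanges $x_3$ and $x_4$. By~\eqref{eq:pentagon} we have $x_1x_3x_4=1+x_3+x_4$, and so
\[
\frac{x_3(1+x_3)-x_4(1+x_4)}{x_1}=x_3x_4(x_3-x_4).
\]
Summing over the five rotations gives $\Alt(xhE)=\Delta$. By Proposition~\ref{prop:transfer},
\[
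z_n(0)=L(S^{n-1}\Delta),
\]
where $L$ extracts the coefficient of $s^{-1}y$ in $\QQ((s))((1/y))$. Let $L'$ extract the coefficient of $s^2m$ from a Laurent polynomial in $s$ and $m$. Since $S^{n-1}\Delta=\Alt(S^{n-1}x_1^2x_2)$, it suffices to show that $L=L'$ on $\Alt(\mathcal A)$.

By~\eqref{eq:pentagon}, a monomial that contains two non-consecutive $x_k$ is a sum of shorter monomials. So $\mathcal A$ is spanned by the monomials $x_k^cx_{k+1}^d$. Hence $\Alt(\mathcal A)$ is spanned by the $\Delta_{a,b}$ with $a>b\ge1$. We evaluate both functionals on $M_k=x_k^cx_{k+1}^d$ for $c,d\ge1$.

The monomials $M_1$ and $M_2$ are polynomials in $s$ and $y$, while $M_4$ and $M_5$ have negative degree. So $L$ vanishes on all four. In $M_3=y^c(1+y)^d(sy-1)^{-d}$, every exponent of $s$ is at most $-d$. For $d=1$, the coefficient of $s^{-1}$ is $y^{c-1}(1+y)$. Thus $L(M_3)=1$ for $(c,d)\in\{(1,1),(2,1)\}$, and $L(M_3)=0$ otherwise.

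As Laurent polynomials in $s$ and $m$, the monomials $M_2$ and $M_3$ have only negative powers of $s$, and $M_4$ and $M_5$ have only negative powers of $m$. Finally, $M_1=s^cm^d$.

So both $L$ and $L'$ take the value $1$ on $\Delta_{2,1}$, and vanish on all other $\Delta_{a,b}$ with $a>b\ge1$.
\end{proof}

\subsection{Reduction modulo 2}

Let $C_k=\binom{2k}k-\binom{2k}{k-1}$ be the Catalan numbers, and put
\[
e_k(n)=\binom{n-1}{2k-2}\binom{n+k}{2k+2}
+\binom n{2k}\left[\binom{n+k-1}{2k}+\binom{n+k-1}{2k+2}+\binom{n+k-1}{2k+4}\right].
\]

\begin{lemma}\label{lem:sum}
For $n\ge1$ we have $z_n(0)\equiv\sum_{k\ge0}C_k\,e_k(n)\pmod2$.
\end{lemma}

\begin{proof}
Put $u=1+s$, $m'=x_5=u/m$, and $\mu=m+m'$. Then $x_3=(1+m)/s$, $x_4=(1+m')/s$, and $S=u(1+u+\mu)/s$. In $\Delta=\sum_kx_kx_{k+1}(x_k-x_{k+1})$, group the terms with $k\in\{1,5\}$, those with $k\in\{2,4\}$, and the term $k=3$. This gives $\Delta=(m-m')D$, where
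\begin{align*}
D&=(s^2-s\mu)+\left(\frac{\mu+\mu^2-u}{s}-\frac{1+2\mu+\mu^2-u}{s^2}\right)+\frac{1+u+\mu}{s^3}\\
&=\frac{(s^2-s)\mu^2+(1-2s+s^2-s^4)\mu+(2+s-s^3+s^5)}{s^3}.
\end{align*}
Let $\nu=\mu/s$. Modulo $2$ we have $S\equiv u(1+\nu)$ and $D\equiv u\nu^2+s^{-2}(1+s^2+s^4)(1+\nu)$. Therefore
\begin{equation}\label{eq:mod2}
S^{n-1}D\equiv u^n\nu^2(1+\nu)^{n-1}+s^{-2}(1+s^2+s^4)\,u^{n-1}(1+\nu)^n .
\end{equation}
The coefficient of $m^1$ in $(m-m')\nu^r$ is $0$ for odd $r$, and it is $C_k\,u^ks^{-2k}$ for $r=2k$. Multiply~\eqref{eq:mod2} by $m-m'$, expand in powers of $\nu$, and extract the coefficient of $s^2m$. The two terms of~\eqref{eq:mod2} give the two terms of $e_k(n)$, and Lemma~\ref{lem:ct} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lucas}
Let $n\ge1$.
\begin{enumerate}
\item The number $e_0(n)+e_1(n)$ is odd if and only if $n\equiv0,1,4,5\pmod8$.
\item Let $q\ge8$ be a power of $2$, and let $k=q/2-1$. Then $e_k(n)$ is odd if and only if $n$ or $n+3$ is an odd multiple of $q$.
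\end{enumerate}
\end{lemma}

\begin{proof}
We use Lucas' theorem: for $a,b\ge0$, the number $\binom ab$ is odd exactly when every binary digit of $b$ is at most the corresponding digit of $a$.

(1) The number $e_0(n)=1+\binom{n-1}2+\binom{n-1}4$ is odd exactly for $n\equiv0,1,2,7\pmod8$. Since $\binom n6\equiv\binom n2\binom n4\pmod 2$, we have $e_1(n)\equiv\binom{n+1}4+\binom n2\pmod2$. This is odd exactly for $n\equiv2,4,5,7\pmod 8$. Adding the two gives the claim.

(2) Here $2k=q-2$. Write $n=qN-c$ with $0\le c<q$. The factor $\binom{n-1}{q-4}$ is odd exactly for $c\in\{0,1,2,3\}$, and the factor $\binom n{q-2}$ is odd exactly for $c\in\{1,2\}$.

For $c\le3$, we have $n+k=qN+(q/2-1-c)$ with $0\le q/2-1-c<q$. So $\binom{n+k}q\equiv N\pmod2$.

For $c\in\{1,2\}$, we have $n+k-1=qN+d$, where $d=q/2-2-c$ lies in $[0,q)$ and is congruent to $0$ or $1$ modulo $4$. So $\binom{n+k-1}{q-2}$ and $\binom{n+k-1}{q+2}$ are even, while $\binom{n+k-1}q\equiv N\pmod2$.

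Hence the two terms of $e_k(n)$ cancel modulo $2$ for $c\in\{1,2\}$, and both are even for $c>3$. For $c\in\{0,3\}$ we get $e_k(n)\equiv N\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
It is classical that $C_k$ is odd if and only if $k+1$ is a power of $2$. So only the indices $k=0,1,3,7,\dots$ matter in Lemma~\ref{lem:sum}. A positive multiple of $8$ is an odd multiple of exactly one power of $2$, and this power is at least $8$. By Lemma~\ref{lem:lucas}(2), the terms with $k\ge3$ therefore have an odd sum exactly for $n\equiv0,5\pmod8$. Combined with Lemma~\ref{lem:lucas}(1), this leaves the residues $1$ and $4$.
\end{proof}

\subsection{The space of rectangulations}

Conant and Michaels~\cite{CM} organize the rectangulations of the unit square of size at most $n$ into a finite cell complex $\mathcal X_n$. Its open cells are the equivalence classes, each parametrized by the coordinates of its segments. They prove that $\mathcal X_n$ is homotopy equivalent to a wedge of $(n-1)$-spheres. Given their theorem, Lemma~\ref{lem:contract} determines the number of spheres.

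\begin{proposition}\label{prop:spheres}
For $n\ge2$, the number of spheres in this wedge is $\sum_{\ell=2}^n(-1)^{n-\ell}\,\SB_\ell$.
\end{proposition}

\begin{proof}
Consider a rectangulation of size $\ell$ with $c$ crosses and $d$ segments. Counting the corners of its rectangles gives $4\ell=4+4d+4c$. So its cell has dimension $d=\ell-1-c$, and the Euler characteristic of $\mathcal X_n$ is
\[
\sum_{\ell=1}^n(-1)^{\ell-1}t_\ell(-1)=\sum_{\ell=1}^n(-1)^{\ell-1}\SB_\ell .
\]
A wedge of $K$ spheres of dimension $n-1$ has Euler characteristic $1+(-1)^{n-1}K$.
\end{proof}

\section{Other moduli}\label{sec:moduli}

\subsection{Powers of 2 and 3}

\begin{theorem}\label{thm:auto}
Let $v$ be an integer, and let $p$ be a prime that divides $(v+1)(v+2)$. Then, for every $k\ge1$, the sequence $(t_n(v)\bmod p^k)_{n\ge1}$ is $p$-automatic. In particular:
\begin{enumerate}
\item the number of rectangulations is $2$-automatic modulo $2^k$, and $3$-automatic modulo $3^k$;
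\item the number of generic rectangulations is $2$-automatic modulo $2^k$.
\end{enumerate}
\end{theorem}

The theorem follows from the next lemma, which uses Proposition~\ref{prop:reflection} for arbitrary starting points.

\begin{lemma}\label{lem:taylor}
Let $\omega\in\{0,-1\}$ and $r\ge0$. The coefficient of $\varepsilon^r$ in $z_n(\omega+\varepsilon)$, as a function of $n$, is a binomial sum.
\end{lemma}

\begin{proof}
We first show that the matrix entry $[x^{i'}y^{j'}]\,\sT_\omega^n(x^iy^j)$ is a binomial sum in $(n,i,j,i',j')$. Note that $1+w=(1+s)(1+y)/(sy-1)$. By Proposition~\ref{prop:reflection}, the entry is therefore a signed sum, over $g\in W$, of the coefficients of $s^{-i'}y^{j'}$ in products
\[
s^{\lambda_1}y^{\lambda_2}(1+s)^{\lambda_3}(1+y)^{\lambda_4}(sy-1)^{\lambda_5}(2+s+y)^{\lambda_6},
\]
where the $\lambda$'s are affine forms in $(n,i,j)$. Write $2+s+y=(1+y)+(1+s)$. The expansion of such a product in $\QQ((s))((1/y))$ is
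\[
\sum_{a,b,c,d\ge0}(-1)^b\binom{\lambda_6}a\binom{\lambda_5}b\binom{\lambda_4+\lambda_6-a}c\binom{\lambda_3+a}d\,
s^{\lambda_1+\lambda_5-b+d}\,y^{\lambda_2+\lambda_4+\lambda_5+\lambda_6-a-b-c}.
\]
Prescribing the exponent of $y$ makes $a+b+c$ an affine form, which bounds $a$ and $b$ and determines $c$. Prescribing the exponent of $s$ then determines $d$. So the coefficient is a binomial sum.

The matrix entries of $\sZ$ are the binomial sums $\binom0{i-1-i'}\binom0{j+1-j'}$. Since $\sT_{\omega+\varepsilon}=\sT_\omega+\varepsilon\sZ$, Proposition~\ref{prop:transfer} gives
\[
[\varepsilon^r]\,z_n(\omega+\varepsilon)=\sum_{n_0+\dots+n_r=n-r}[x^0y^0]\;\sT_\omega^{n_0}\,\sZ\,\sT_\omega^{n_1}\,\sZ\cdots\sZ\,\sT_\omega^{n_r}\,1 .
\]
Write the right-hand side in terms of matrix entries. All intermediate monomials have total degree at most $n$. So we obtain a fixed number of summations from $0$ to $n$, applied to a product of binomial sums.
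\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
Choose $\omega\in\{0,-1\}$ such that $p$ divides $\varepsilon=1+v-\omega$. By Lemma~\ref{lem:contract}, we have $t_n(v)=z_n(\omega+\varepsilon)$. Modulo $p^k$, only the terms with $r<k$ of the expansion in powers of $\varepsilon$ remain. Now apply Lemmas~\ref{lem:taylor} and~\ref{lem:binomial}. The two special cases are $v=1$ and $v=0$.
\end{proof}

\noindent\textit{Remark.}
Binomial sums in one variable have D-finite generating functions~\cite{BLS}. So, by Lemma~\ref{lem:taylor}, generic rectangulations with exactly $r$ Z-edges have a D-finite generating function for each fixed $r$. The sum of these series over all $r$ is not D-finite~\cite{FNS}.

\subsection{Failure of periodicity}\label{sec:nonperiodic}

Finally, we show that $2$ is the only modulus in Theorem~\ref{thm:auto}(1) for which the sequence is periodic.

\begin{theorem}\label{thm:nonperiodic}
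The sequence $(t_n)$ is not eventually periodic modulo $4$, and it is not eventually periodic modulo $3$.
\end{theorem}

\begin{proof}
We write $\CT$ for the constant term of a Laurent polynomial.

\smallskip\noindent\textbf{Modulo 4.}
The difference $t_n(1)-t_n(-1)$ is twice the number of rectangulations of size $n$ with an odd number of crosses. The half-turn of the square acts on these as an involution. We claim that it has no fixed point when $n$ is odd. Indeed, the map of a fixed rectangulation has an orientation-preserving automorphism of order $2$. Such an automorphism fixes exactly one vertex, edge, or face besides the outer face. It cannot fix both a rectangle and a cross, so the numbers of rectangles and of crosses cannot both be odd. Hence, by Lemma~\ref{lem:ct}, for odd $n$ we have
\[
t_n\equiv z_n(0)=\CT(PS^{n-1})\pmod4,\qquad\text{where }P=\Delta/(s^2m)\text{ and }\CT(P)=1 .
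\]

Squaring the Frobenius congruence gives $S(s,m)^{2^{a+1}}\equiv S(s^{2^a},m^{2^a})^2\pmod4$. Moreover,
\[
S=3+s+m+\frac2s+\frac2m+\frac sm+\frac ms+\frac1{sm},
\]
so $\CT(S^2)=19$. Therefore, for each fixed Laurent polynomial $Q$ over $\ZZ$ and all large $a$,
\[
\CT(QS^{2^a})\equiv-\CT(Q)\pmod4 .
\]
Taking $Q=P$ gives $t_{2^b+1}\equiv3\pmod 4$ for all large $b$. Taking $Q=PS^{2^b}$ then gives $t_{2^a+2^b+1}\equiv1\pmod4$ whenever $a$ is large compared with $b$.

Suppose that $M$ is an eventual period. For large $b$, there are arbitrarily large $a$ with $2^a\equiv2^b\pmod M$. Then $t_{2^a+2^b+1}\equiv t_{2^{b+1}+1}\pmod4$, a contradiction.

\smallskip\noindent\textbf{Modulo 3.}
By~\eqref{eq:baxter} we have $t_n\equiv B_n\pmod3$. Write $\bar x=1/x$, $\bar y=1/y$, and
\[
U=2+x+y+\bar x+\bar y+x\bar y+\bar xy .
\]
The reflection principle of~\cite{GZ}, applied to the walks of Section~\ref{sec:baxter} in a Weyl chamber of type $A_2$, gives
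\[
B_{n+1}=\CT\big(U^n\,(1-\bar x^2y-x\bar y^2+\bar x^3+\bar y^3-\bar x^2\bar y^2)\big).
\]
Put $c(N)=\CT(U^N)$, and let $d(N)$ be the coefficient of $x^1y^0$ in $U^N$. In the rest of the proof, all congruences are modulo $3$. From $U^{3N}\equiv U(x^3,y^3)^N$ we obtain
\[
B_{3N+1}\equiv c(N)+2d(N),
\]
and $c(3N+r)\equiv c(r)c(N)$ for $r\in\{0,1,2\}$. Since $c(0),c(1),c(2)$ are $1,2,10$, it follows that $c(N)\equiv(-1)^N$. So it suffices to show that $d$ is not eventually periodic modulo $3$.

The coefficients of $x$ and $\bar x^2$ in $U^2$ are $6$ and $1$. The same congruence therefore gives
\[
d(3N)\equiv0,\qquad d(3N+1)\equiv c(N)\not\equiv0,\qquad d(3N+2)\equiv d(N).
\]
Write $N=3^aN'$ with $3\nmid N'$. Then $d(N-1)\equiv d(N'-1)$, and this is zero exactly when $N'\equiv1$. Doubling $N$ exchanges the cases $N'\equiv1$ and $N'\equiv2$. Hence $d(N-1)\not\equiv d(2N-1)$ for every $N\ge1$. This would fail if $N$ were a large multiple of an eventual period.
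\end{proof}

\end{document}
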